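\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Descd}{\mathbf{Descd}}
\newcommand{\QDesc}{\mathbf{QDesc}}
\newcommand{\Dend}{\mathbf{Dend}}
\newcommand{\shuffle}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\free}[1]{\K\langle #1\rangle}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\begin{document}

\title[Descent algebras over small alphabets]{Dendriform descent algebras over small alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

In the theory of free Lie algebras, the descent algebra appears as an algebra of operators: it is generated, under convolution, by the graded projections of a tensor algebra or, dually, of a shuffle algebra \cite{reutenauer,patJA}. Since the work of Eilenberg and Mac Lane \cite{EM} and of Sch\"utzenberger \cite{schutz}, the shuffle product is known to split into two halves. Convolution splits accordingly, and the same projections generate a larger, dendriform, algebra. Foissy and Patras \cite{FP} studied this algebra for the shuffle algebra $Sh(X)$ over a graded alphabet $X=\coprod_n X_n$. They proved that it is the free dendriform algebra on the projections $\pi_n$ onto the letters of weight $n$, and later obtained the parallel statement for quasi-shuffles \cite{FP2}. With a single weight, one recovers the Loday--Ronco algebra of planar binary trees \cite{LR}.

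These are theorems about universal operators. The proof in \cite{FP} takes place in an algebra of graded permutations, which embeds in $End(Sh(X))$ only when every $X_n$ is infinite. For a shuffle bialgebra with finite-dimensional components, it yields only a surjection from the free dendriform algebra onto the descent algebra. Finite alphabets are however the ones that occur for iterated integrals of paths in $\mathbb R^d$, where the same dendriform products are in use \cite{DLPR}. As far as we know, it was not known whether any finite number of letters gives freeness in all degrees.

We settle this question. In characteristic zero, \emph{the dendriform descent algebra of $Sh(X)$ is freely generated by the $\pi_n$ if and only if every $X_n$ has at least four letters} (Theorem \ref{main}). We deduce exactly which graded connected shuffle bialgebras have a free dendriform descent algebra (Theorem \ref{abstract}). For free quasi-shuffle algebras, the necessary and sufficient condition is to have \emph{six} generators of weight one (Theorem \ref{quasi}).

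That fewer letters do not suffice follows from a dimension count. For the converse there is little room, since the Catalan numbers grow like $4^k/k^{3/2}$. We construct a single character of $Sh(X)$, the Chen series of a self-similar path, which separates all the elements of the free dendriform algebra. The path alternates between two disjoint halves of the alphabet, and an induction on prefix codes uses each half to control the other.

\section{Shuffles and forests}

The ground field $\K$ has characteristic zero. A \emph{graded alphabet} is a set $X=\coprod_{n\geq 1}X_n$. The letters of $X_n$ have weight $n$, and the weight $|w|$ of a word is additive. The shuffle bialgebra $Sh(X)$ has the words as a basis, the shuffle $\shuffle$ as its product and the deconcatenation $\Delta$ as its coproduct. On nonempty words $\shuffle=\prec+\succ$, where
$$xu\prec v=x(u\shuffle v)\quad (x\in X),\qquad u\succ v=v\prec u.$$

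Consider the weight-preserving endomorphisms of $Sh(X)$ that vanish on the empty word. With the products
$$f\prec g=\prec\circ(f\otimes g)\circ\Delta,\qquad f\succ g=\succ\circ(f\otimes g)\circ\Delta,$$
whose sum is the convolution $\star$, they form a dendriform algebra \cite{FP}. This means that
$$(f\prec g)\prec h=f\prec(g\star h),\qquad (f\succ g)\prec h=f\succ(g\prec h),$$
$$(f\star g)\succ h=f\succ(g\succ h).$$
Let $p_n$ be the projection onto the words of weight $n$, and $\pi_n$ the projection onto the letters of weight $n$. The unit of $\star$ is $p_0$, and we set $f\prec p_0=f$.

\begin{defi}
The dendriform descent algebra $\Descd(X)$ is the dendriform algebra of endomorphisms of $Sh(X)$ generated by the $p_n$, $n\geq 1$.
\end{defi}

As $x\prec w=xw$ for a letter $x$, we have
\begin{equation}\label{ppi}
p_n=\pi_n+\sum_{0<k<n}\pi_k\prec p_{n-k},
\end{equation}
so the $\pi_n$ also generate $\Descd(X)$. Let $\Dend$ be the free dendriform algebra on symbols $e_1,e_2,\ldots$. Our problem is to decide when the surjection
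$$\phi_X:\Dend\longrightarrow\Descd(X),\qquad e_n\longmapsto\pi_n,$$
is injective. We use one fact about $\Dend$, due to Loday \cite{lod}: it is the direct sum of the subspaces $\Dend_{n_1,\ldots,n_k}$ spanned by the products of $e_{n_1},\ldots,e_{n_k}$ in this order, and each of them has dimension $C_k=\frac1{k+1}\binom{2k}{k}$.

We index operators by plane forests rather than by binary trees. The passage between the two is classical \cite{Foissy}, and the sum over linear extensions in Lemma \ref{ext} is \'Ecalle's arborification \cite{EV}.

\medskip

{\bf Notations.}
\begin{enumerate}
\item A \emph{forest} is a plane rooted forest in which each vertex carries a positive integer, its weight. We write $|F|$ for the total weight of $F$, $FG$ for the concatenation of two forests, and $B_n(F)$ for the tree obtained by grafting $F$ on a new root of weight $n$.
\item Vertices are listed in \emph{preorder}: the trees are read from left to right, and in $B_n(F)$ the root precedes the vertices of $F$.
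\item A \emph{labelling} of $F$ by $X$ is a weight-preserving map $u$ from the vertices to $X$. We identify it with the word obtained by reading the labels in preorder.
\item We define $z_F\in\K1\oplus\Dend$ by
$$z_\emptyset=1,\qquad z_{B_n(F)}=e_n\prec z_F,\qquad z_{FG}=z_F\star z_G,$$
with $e_n\prec 1=e_n$. We put $Z_F=\phi_X(z_F)$ and $Z_\emptyset=p_0$.
\end{enumerate}

\begin{lemma}\label{ext}
The operator $Z_F$ vanishes on the words that are not labellings of $F$. For a labelling $u$,
$$Z_F(u)=\sum u(s_1)\cdots u(s_k),$$
where $(s_1,\ldots,s_k)$ runs over the linear extensions of $F$, that is, the enumerations of the vertices in which each vertex comes after its parent.
\end{lemma}

\begin{proof} The linear extensions of $FG$ are the shuffles of those of $F$ with those of $G$. Those of $B_n(F)$ consist of the root followed by a linear extension of $F$. The lemma follows by induction. \end{proof}

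\begin{lemma}\label{count}
If the operators $Z_F$ on $Sh(X)$ are linearly independent, then the $z_F$, $F\neq\emptyset$, form a basis of $\Dend$ and $\phi_X$ is injective.
\end{lemma}

\begin{proof} There are $C_k$ forests whose weights in preorder are $n_1,\ldots,n_k$. The corresponding $z_F$ lie in $\Dend_{n_1,\ldots,n_k}$ and are linearly independent, so they form a basis of it. Thus $\phi_X$ maps a basis to an independent family. \end{proof}

We identify a linear form $\chi$ on $Sh(X)$ with the noncommutative series $\sum_w\chi(w)w$, so that convolution of forms becomes the product of series. The \emph{characters}, that is, the unital algebra morphisms $Sh(X)\to\K$, form a group. It contains the exponential of every (possibly infinite) linear combination of letters \cite{reutenauer}. We put
$$\chi[F]=\chi\circ Z_F=\sum_u\chi(Z_F(u))\,u.$$
When every $X_n$ is finite, this is an element of weight $|F|$ of the free associative algebra $\free X$. If $\chi$ is a character, then $\chi\circ(f\star g)=(\chi\circ f)(\chi\circ g)$, and therefore
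\begin{equation}\label{mult}
\chi[FG]=\chi[F]\,\chi[G].
\end{equation}

\section{Cuts and prefix codes}

We first describe how $\chi[T]$ changes, for a tree $T$, when $\chi$ is multiplied on the left by another character. The answer is a planar form of the admissible cuts of Connes and Kreimer \cite{CK}, in which one remembers where the pruned subtrees stood.

\medskip

{\bf Notations.}
\begin{enumerate}
\item A \emph{trunk} of a tree $T$ is a nonempty set $S$ of vertices that is closed under taking parents. It is itself a tree. Its complement is a disjoint union of maximal subtrees $T_1,\ldots,T_m$, the \emph{branches}. Each branch is an interval for the preorder of $T$.
\item Let $Y$ be a graded alphabet with finitely many letters of each weight. We put $U=Y\sqcup\{t_T\}$, with one new letter $t_T$ of weight $|T|$ for each tree $T$. For $F=T_1\cdots T_m$ we write $t_F=t_{T_1}\cdots t_{T_m}$.
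\item Let $v$ be a labelling of a trunk $S$ by $Y$. The word $m(T,S,v)$ over $U$ is obtained by reading $T$ in preorder, writing $v(s)$ for each $s\in S$ and the single letter $t_{T_j}$ for each branch $T_j$.
\end{enumerate}

\begin{defi}\label{defD}
Given a character $h$ of $Sh(Y)$, we put, for every tree $T$,
$$D_T=\sum_{S}\sum_{v}h(Z_S(v))\,m(T,S,v)\ \in\free U,$$
where $S$ runs over the trunks of $T$ and $v$ over the labellings of $S$ by $Y$.
\end{defi}

All the words of $D_T$ have weight $|T|$. They begin with a letter of $Y$, since a trunk contains the root.

\begin{lemma}\label{cut}
Let $Y\subseteq X$, with every $X_n$ finite, and regard $h$ as a series over $X$. Let $\chi$ be a character of $Sh(X)$, and let $\psi:\free U\to\free X$ be the algebra morphism that fixes $Y$ and sends $t_T$ to $\chi[T]$. Then, for every tree $T$,
$$(h\chi)[T]=\chi[T]+\psi(D_T).$$
\end{lemma}

\begin{proof} A linear extension of $T$ cut after a nonempty prefix is the same thing as a trunk $S$, a linear extension of $S$, and a linear extension of the forest of its branches. Hence, for a labelling $u$ of $T$,
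$$\Delta(Z_T(u))=1\otimes Z_T(u)+\sum_S Z_S(u|_S)\otimes\big(Z_{T_1}(u|_{T_1})\shuffle\cdots\shuffle Z_{T_m}(u|_{T_m})\big).$$
Applying $h\otimes\chi$ gives
$$(h\chi)(Z_T(u))=\chi(Z_T(u))+\sum_S h(Z_S(u|_S))\prod_j\chi(Z_{T_j}(u|_{T_j})).$$
The factor $h(Z_S(u|_S))$ is zero unless $u|_S$ takes its values in $Y$. Now multiply by the word $u$ and sum over $u$. As each branch $T_j$ is an interval, the sum over its labellings inserts $\chi[T_j]$ at the place of $t_{T_j}$. \end{proof}

We shall choose $h$ so that the $D_T$ behave like a prefix code. The relevant linear notion, and Lemma \ref{trans}, belong to Cohn's theory of free algebras \cite[Ch.~2]{cohn}. We include the short proof.

\begin{defi}
A family $(f_j)$ in a free associative algebra is right independent if a finite relation $\sum_jf_jr_j=0$, with the $r_j$ in the algebra, forces all the $r_j$ to vanish.
\end{defi}

\begin{lemma}\label{trans}
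Let $W$ and $X$ be graded alphabets, and let $\psi:\free W\to\free X$ be a weight-preserving algebra morphism such that $(\psi(w))_{w\in W}$ is right independent. Then $\psi$ is injective, and it maps right independent families to right independent families.
\end{lemma}

\begin{proof} Choose a graded subspace $N$ such that
$$\free X=N\oplus\bigoplus_{w\in W}\psi(w)\free X.$$
Left multiplication by $\psi(w)$ is injective and raises the weight. By induction on the weight, the map $\free W\otimes N\to\free X$, $f\otimes\nu\mapsto\psi(f)\nu$, is therefore bijective. As $1\in N$, the morphism $\psi$ is injective.

Let $(\nu_k)$ be a basis of $N$, let $(f_j)$ be right independent in $\free W$, and suppose that $\sum_j\psi(f_j)r_j=0$. Write $r_j=\sum_k\psi(r_{jk})\nu_k$. Then $\sum_jf_jr_{jk}=0$ for each $k$, so all the $r_{jk}$ vanish. \end{proof}

\begin{lemma}\label{marker}
Let some letters of a graded alphabet be called \emph{marked}. Let $(D_j)$ be a family of weight-homogeneous polynomials all of whose words contain a marked letter. Let $E_j$ be the part of $D_j$ made of the words whose only marked letter is the last one. If the $E_j$ are linearly independent, then $(D_j)$ is right independent.
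\end{lemma}

\begin{proof} Suppose that $\sum_jD_jr_j=0$ nontrivially, and let $n$ be the largest weight of a $D_j$ with $r_j\neq0$. Keep only the words whose shortest prefix containing a marked letter has weight $n$. This leaves $\sum E_jr_j=0$, the sum being over the $j$ for which $D_j$ has weight $n$. A word has at most one prefix of weight $n$, so linearly independent polynomials of weight $n$ are right independent. These $r_j$ all vanish, a contradiction. \end{proof}

\begin{prop}\label{local}
Let $Y_n=\{a_n,b_n\}$ for all $n\geq1$. Put $a=\sum_na_n$, $b=\sum_nb_n$ and
$$h=\exp(a)\exp(b)\exp(-a).$$
Then the family $(D_T)$ is right independent in $\free U$.
\end{prop}

\begin{proof} Mark the letters $b_n$. The character $h$ vanishes on the nonempty words with no marked letter, and
$$h(a_{n_1}\cdots a_{n_{r-1}}b_{n_r})=\frac1{(r-1)!}.$$
By the first property, every word of $D_T$ contains a marked letter. Let $E_T$ be as in Lemma \ref{marker}.

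Let $R=\{s_1,\ldots,s_r\}$ be the path from the root $s_1$ of $T$ to its last vertex $s_r$, and let $n_i$ be the weight of $s_i$. If $m(T,S,v)$ ends with a marked letter, then $S$ contains $s_r$, hence $R$. The number of letters of $m(T,S,v)$ that lie in $Y$ is $\#S$. For $S=R$, only one labelling contributes to $E_T$, and $Z_R(v)=v$. Therefore
$$E_T=\frac{m_T}{(r-1)!}+(\text{words with more than $r$ letters in }Y),$$
where
$$m_T=a_{n_1}t_{F_1}\,a_{n_2}t_{F_2}\cdots a_{n_{r-1}}t_{F_{r-1}}\,b_{n_r}$$
and $F_i$ is the forest grafted on $s_i$ to the left of $s_{i+1}$. The word $m_T$ determines $T$.

In a nontrivial linear combination of the $E_T$, pick a tree $T$ with $r$ minimal. The word $m_T$ occurs in $E_T$ and in no other term, so the combination is not zero. Lemma \ref{marker} now applies. \end{proof}

{\bf Example.} Let all weights be $1$. For the one-vertex tree $\circ$ we have $D_\circ=b_1$. For the tree $T$ with two vertices,
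$$D_T=b_1t_\circ+a_1b_1-b_1a_1+\tfrac12b_1b_1,\qquad E_T=a_1b_1.$$

\section{The dendriform descent algebra}

Proposition \ref{local} uses only two letters in each weight, but it treats the branches $t_T$ as free variables. To remove this assumption, we take two copies of $Y$ and let each of them supply the free variables for the other. The next statement isolates this step. It makes no use of trees.

\begin{prop}\label{double}
Let $U=Y\sqcup\{t_T\}$ be a graded alphabet, where $T$ runs over any index set, and write $|T|$ for the weight of $t_T$. Let $(D_T)$ be a right independent family in $\free U$ such that the words of $D_T$ have weight $|T|$ and begin with a letter of $Y$. Let $X=Y'\sqcup Y''$ consist of two copies of $Y$. Suppose that $\psi',\psi'':\free U\to\free X$ are weight-preserving algebra morphisms with $\psi'(y)=y'$ and $\psi''(y)=y''$ for $y\in Y$, and that
\begin{equation}\label{cycle}
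\psi''(t_T)=\psi'(t_T)+\psi'(D_T),\qquad 2^{|T|}\psi'(t_T)=\psi''(t_T)+\psi''(D_T)
\end{equation}
for all $T$. Then $\psi'$ and $\psi''$ are injective.
\end{prop}

\begin{proof} Solving (\ref{cycle}), we get
\begin{align}
\label{sol1}(2^{|T|}-1)\,\psi'(t_T)&=\psi'(D_T)+\psi''(D_T),\\
\label{sol2}(2^{|T|}-1)\,\psi''(t_T)&=2^{|T|}\psi'(D_T)+\psi''(D_T).
\end{align}
The words of $\psi'(D_T)$ begin with a letter of $Y'$, and those of $\psi''(D_T)$ with a letter of $Y''$.

Put $U^{(n)}=Y\sqcup\{t_T:|T|\leq n\}$. We prove by induction on $n$ that each of the two families $(\psi'(u))_{u\in U^{(n)}}$ and $(\psi''(u))_{u\in U^{(n)}}$ is right independent. For $n=0$ they are families of distinct letters.

Assume the claim for $n-1$. If $|T|\leq n$, then $D_T\in\free{U^{(n-1)}}$, because each of its words has weight $|T|$ and contains a letter of $Y$. These $D_T$ are right independent in $\free{U^{(n-1)}}$. By Lemma \ref{trans}, each of the families $(\psi'(D_T))_{|T|\leq n}$ and $(\psi''(D_T))_{|T|\leq n}$ is right independent in $\free X$. Consider a relation
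$$\sum_{y\in Y}y'r_y+\sum_{|T|\leq n}\psi'(t_T)r_T=0.$$
Keeping the words that begin with a letter of $Y''$, we obtain from (\ref{sol1})
$$\sum_{|T|\leq n}\frac1{2^{|T|}-1}\,\psi''(D_T)\,r_T=0.$$
So the $r_T$ vanish, and then so do the $r_y$. For $\psi''$ we keep the words that begin with a letter of $Y'$ and use (\ref{sol2}) in the same way. This completes the induction.

By Lemma \ref{trans}, both morphisms are injective on every $\free{U^{(n)}}$, hence on $\free U$. \end{proof}

To realize the equations (\ref{cycle}), we need a character that is merely rescaled when it is multiplied by a given one. The construction is the transformation $A\mapsto A/(1-q)$ of noncommutative symmetric functions \cite{KLT}, written for characters.

\begin{lemma}\label{fixed}
Let $H$ be a graded connected bialgebra, $\delta$ its automorphism that multiplies $H_n$ by $2^n$, and $\eta$ a character of $H$. There is a unique linear form $\gamma$ on $H$ with $\gamma(1)=1$ and
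$$\gamma\circ\delta=\eta\gamma,$$
the product being the convolution. This form is a character.
\end{lemma}

\begin{proof} On homogeneous components, the equation reads
\begin{equation}\label{rec}
(2^n-1)\gamma_n=\sum_{k=1}^n\eta_k\gamma_{n-k}\qquad(n\geq1),
\end{equation}
which gives existence and uniqueness. The product $\mu:H\otimes H\to H$ is a morphism of graded coalgebras, and $\eta\circ\mu=\eta\otimes\eta$. Hence $\gamma\circ\mu$ and $\gamma\otimes\gamma$ both solve the same problem for the bialgebra $H\otimes H$ and its character $\eta\otimes\eta$. By uniqueness they are equal. \end{proof}

\begin{prop}\label{four}
Let $X$ have exactly four letters of each weight. There is a character $\gamma$ of $Sh(X)$ such that the polynomials $\gamma[F]$, where $F$ runs over all forests, are linearly independent.
\end{prop}

\begin{proof} Take $Y$ and $h$ as in Proposition \ref{local}, and write $X=Y'\sqcup Y''$. The copies $h'$ and $h''$ of the series $h$ are characters of $Sh(X)$. By Lemma \ref{fixed}, there is a character $\gamma$ with
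$$\gamma\circ\delta=h''h'\gamma.$$
Define $\psi'$ and $\psi''$ on $Y$ as in Proposition \ref{double}, and put
$$\psi'(t_T)=\gamma[T],\qquad\psi''(t_T)=(h'\gamma)[T].$$
Lemma \ref{cut}, applied to $h'$ and $\chi=\gamma$, gives the first equation of (\ref{cycle}). Applied to $h''$ and $\chi=h'\gamma$, it gives the second one, since
$$(h''h'\gamma)[T]=\gamma\circ\delta\circ Z_T=2^{|T|}\gamma[T].$$
By Propositions \ref{local} and \ref{double}, $\psi'$ is injective. By (\ref{mult}), $\gamma[F]=\psi'(t_F)$, and the $t_F$ are distinct words. \end{proof}

In the other direction, commutativity alone produces relations.

\begin{prop}\label{three}
If $\#X_n\leq3$, then the operators $Z_F$, where $F$ runs over the nonempty forests whose vertices all have weight $n$, are linearly dependent.
\end{prop}

\begin{proof} Put $d=\#X_n$ and fix $m$ with $C_m>3^m$. One can take $m=17$, as $C_{17}=129\,644\,790$ and $3^{17}=129\,140\,163$. Let $\mathcal A$ be the set of forests with $m$ vertices, all of weight $n$. Let $M$ be the sum of the images of the $Z_F$, $F\in\mathcal A$. It is finite-dimensional.

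Consider the $C_m^k$ distinct forests $F_1\cdots F_k$ with $F_i\in\mathcal A$. The corresponding operators $Z_{F_1}\star\cdots\star Z_{F_k}$ vanish on all words except the $d^{mk}$ words of length $mk$ over $X_n$. Their values lie in the span of the products of $k$ elements of $M$. As the product is commutative, this span has dimension at most $(k+1)^{\dim M}$. So these operators lie in a space of dimension at most
$$d^{mk}(k+1)^{\dim M},$$
which is smaller than $C_m^k$ for large $k$. \end{proof}

\begin{theo}\label{main}
Let $X$ be a graded alphabet. The family $(\pi_n)_{n\geq1}$ freely generates $\Descd(X)$ as a dendriform algebra if and only if $\#X_n\geq4$ for all $n\geq1$.
\end{theo}

\begin{proof} Suppose that $\#X_n\geq4$ for all $n$, and choose a subalphabet with four letters of each weight. Its shuffle algebra is stable under the $Z_F$. Their restrictions to it are linearly independent, because by Proposition \ref{four} they remain so after composition with $\gamma$. By Lemma \ref{count}, $\phi_X$ is injective.

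This also shows that the $z_F$ are linearly independent in $\Dend$. If some $X_n$ has at most three letters, Proposition \ref{three} therefore gives a nonzero element of the kernel of $\phi_X$. \end{proof}

With four letters of each weight, $\Descd(X)$ is thus isomorphic to the universal algebra $\Descd$ of \cite{FP}. It inherits the bidendriform structure constructed there, with the $\pi_n$ as a basis of its dendriform primitive elements. Yet the graded permutations no longer act faithfully: the antisymmetrizer of five letters of the same weight acts by zero.

The two proofs can be run with a single weight. Let $\mathbf{PBT}_k\subseteq\K\sym_k$ be the component of degree $k$ of the Loday--Ronco algebra, that is, the span of the sums of linear extensions of the plane forests with $k$ vertices numbered in preorder. We obtain the following statement, whose second half is its translation by Schur--Weyl duality.

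\begin{cor}
Let $V$ be a vector space. The maps $\mathbf{PBT}_k\to End(V^{\otimes k})$ are injective for all $k$ if and only if $\dim V\geq4$. In particular, every nonzero element of $\mathbf{PBT}_k$ acts nontrivially in some irreducible representation of $\sym_k$ whose diagram has at most four rows.
\end{cor}

{\bf Examples.} Put $\omega=\pi_n\prec\pi_n-\pi_n\succ\pi_n$, so that $\omega(xy)=xy-yx$ for $x,y\in X_n$. If $\#X_n=1$, then $\omega=0$. If $\#X_n=2$, then $\omega$ has rank one, and this gives the relation $\omega\prec\omega=\omega\succ\omega$. If $\#X_n=3$, the relation given by Proposition \ref{three} has very large degree. We do not know the smallest possible one.

\medskip

{\bf Remarks.}
\begin{enumerate}
\item Take $\K=\mathbb R$ and keep only the four letters $a',b',a'',b''$ of weight one, seen as a basis of $\mathbb R^4$. Let $\xi$ be the polygonal path of finite length whose successive steps are
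$$2^{-j}a'',\ 2^{-j}b'',\ -2^{-j}a'',\ 2^{-j}a',\ 2^{-j}b',\ -2^{-j}a'\qquad(j=1,2,\ldots).$$
Its Chen series \cite{chen} satisfies the equation that defines $\gamma$. Hence $\gamma[F]=\int d\xi(\tau_1)\otimes\cdots\otimes d\xi(\tau_k)$, over the domain where each vertex has a later time than its parent. All these tensors are linearly independent. No path in $\mathbb R^3$ has this property, since $C_{17}>3^{17}$.
\item The assumption on $\K$ is needed. In characteristic $p>0$, if $\#X_n=d$ is finite and $k>d(p-1)$, then $\pi_n^{\star k}=0$. Indeed, $x_1\shuffle\cdots\shuffle x_k$ vanishes as soon as one letter occurs $p$ times. It does not vanish for distinct letters, so $e_n^{\star k}\neq0$ in $\Dend$.
\end{enumerate}

\section{Abstract shuffle bialgebras}

Let $H$ be a graded connected shuffle bialgebra, in the sense of the last section of \cite{FP}. Its graded projections generate a dendriform algebra of endomorphisms, which we denote by $\Descd(H)$. Chapoton's rigidity theorem \cite{Chap1}, reproved in \cite{FP}, states that $H$ is isomorphic as a graded shuffle bialgebra to $Sh(X)$, where $X$ is a homogeneous basis of the space $Prim(H)$ of primitive elements. Some $X_n$ may be empty, in which case $\pi_n=0$.

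\begin{theo}\label{abstract}
Let $I=\{n:Prim(H)_n\neq0\}$. The following are equivalent:
\begin{enumerate}
\item $\Descd(H)$ is a free dendriform algebra, on some set of generators;
\item $\Descd(H)$ is freely generated by the $\pi_n$, $n\in I$;
\item no component $Prim(H)_n$ has dimension $1$, $2$ or $3$.
\end{enumerate}
In that case the Hilbert series of $\Descd(H)$ is $\sum_{k\geq1}C_k\big(\sum_{n\in I}x^n\big)^k$.
\end{theo}

\begin{proof} We may take $H=Sh(X)$. Condition (2) says that the $Z_F$ whose vertex weights lie in $I$ are linearly independent. These operators vanish on every word containing a letter whose weight is not in $I$. So their independence is unaffected if we add four letters of each such weight. Hence (3) implies (2) by Theorem \ref{main}, and (2) implies (3) by Proposition \ref{three}.

Clearly (2) implies (1) and the formula for the series. Assume (1), and filter $\Descd(H)$ by the spans of the products of at least $k$ elements. The associated graded algebra is then free on any basis of its component of degree one. On the other hand, a product of $k$ operators $\pi_n$ vanishes on the words of length different from $k$. So $\Descd(H)$ is graded by length and generated in length one, and it is isomorphic to its associated graded algebra. Its component of length one has basis $(\pi_n)_{n\in I}$, and (2) follows. \end{proof}

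\section{The quasi-shuffle descent algebra}

Let $A=\bigoplus_{n\geq1}A_n$ be a graded commutative algebra without unit, with product written $x\cdot y$. We fix a homogeneous basis of $A$ and call its elements letters. Hoffman's quasi-shuffle bialgebra $QSh(A)$ \cite{hoffman} is spanned by the words in these letters. Its coproduct is the deconcatenation, and its commutative product is $*=\prec+\succ+\bullet$, where
$$xu\prec yv=x(u*yv),\quad xu\succ yv=y(xu*v),\quad xu\bullet yv=(x\cdot y)(u*v).$$
By convolution, the weight-preserving endomorphisms that vanish on the empty word form a tridendriform algebra \cite{FP2}, with products $\prec,\succ,\bullet$ of sum $\star$. Let $\QDesc(A)$ be the subalgebra generated by the graded projections. Formula (\ref{ppi}) still holds, so it is also generated by the projections $\pi_n$ onto the $A_n$.

The universal version of this algebra is free \cite[Sect.~12]{FP2}. We consider the free quasi-shuffle algebra on a graded alphabet $X$, for which $A$ is the algebra $\K[X]^+$ of polynomials without constant term.

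\medskip

{\bf Notations.}
\begin{enumerate}
\item A \emph{tied forest} is a forest in which some pairs of adjacent siblings are tied, the roots counting as siblings. A \emph{block} is a maximal run of tied siblings, possibly a single vertex.
\item A \emph{cluster} is a nonempty tied forest whose roots form one block. Every tied forest is uniquely a concatenation of clusters, with no ties between them.
\item In the free tridendriform algebra on the $e_n$, with a unit added, we put $z_\emptyset=1$ and $z_{FG}=z_F\star z_G$. For the cluster $T$ obtained by tying the roots of $B_{n_1}(F_1),\ldots,B_{n_k}(F_k)$, we put
$$z_T=(e_{n_1}\prec z_{F_1})\bullet\cdots\bullet(e_{n_k}\prec z_{F_k}).$$
The operator $Z_F$ is the image of $z_F$ under $e_n\mapsto\pi_n$.
\end{enumerate}

Let $\sigma=\sum\sigma_kx^k$ count the unweighted tied forests by their number of vertices. The clusters are counted by $x\sigma/(1-x\sigma)$, so $2x\sigma^2-(1+x)\sigma+1=0$ and
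$$\sigma=\frac{1+x-\sqrt{1-6x+x^2}}{4x}=1+x+3x^2+11x^3+45x^4+\cdots.$$
The $\sigma_k$ are the little Schr\"oder numbers, whose growth rate is $3+2\sqrt2>5$. By \cite{LR2}, the free tridendriform algebra is the direct sum of the spans of the products of $e_{n_1},\ldots,e_{n_k}$ in this order, and each has dimension $\sigma_k$. So Lemma \ref{count} holds for tied forests.

The induction of Lemma \ref{ext} shows that $Z_F$ vanishes outside the labellings of $F$, and that for a labelling $u$
\begin{equation}\label{qext}
Z_F(u)=\sum u(P_1)\otimes\cdots\otimes u(P_l).
\end{equation}
Here $(P_1,\ldots,P_l)$ runs over the ordered partitions of the vertices into nonempty unions of blocks in which each vertex lies in a later part than its parent, and $u(P)\in A$ is the product of the labels on $P$. Formula (\ref{mult}) holds for the characters of $QSh(A)$.

Clusters now play the role of trees. A trunk of a cluster $T$ is a nonempty union $S$ of blocks that is closed under taking parents. A branch consists of a block outside $S$ whose parent is in $S$, together with all its descendants. Trunks and branches are clusters, and branches are intervals for the preorder. With one letter $t_T$ for each cluster, we define $U$, $m(T,S,v)$ and $D_T$ exactly as in Definition \ref{defD}.

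\begin{prop}\label{qlocal}
Let $L=\K^3\otimes x\K[x]$, with the componentwise product on $\K^3$, and let $Y$ be its basis
$$a_n=(1,0,0)x^n,\qquad b_n=(0,0,1)x^n,\qquad c_n=(0,1,1)x^n\qquad(n\geq1).$$
There is a character $h$ of $QSh(L)$ for which the family $(D_T)$, indexed by the clusters, is right independent in $\free U$.
\end{prop}

\begin{proof} The products of letters are
$$a_m\cdot a_n=a_{m+n},\qquad c_m\cdot c_n=c_{m+n},\qquad b_m\cdot b_n=b_m\cdot c_n=b_{m+n},$$
and $a_m\cdot b_n=a_m\cdot c_n=0$. Mark the $b_n$. Call the $a_n$ white, and the $b_n$ and $c_n$ black. A product of letters is nonzero if and only if they all have the same colour.

If $\theta:L\to\K$ is an algebra morphism, then the series $1+\theta$, supported on the words of length at most one, is a character. Indeed, the quasi-shuffle of two nonempty words has a term of length one only when both are letters, and this term is their product. Put $a=\sum a_n$, $b=\sum b_n$ and $c=\sum c_n$. Taking for $\theta$ the three coordinates at $x=1$, we get the characters $1+a$, $1+c$ and $1+b+c$.

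Let $g$ be the character with $g\circ\delta=(1+a)(1+c)g$. By (\ref{rec}), $g(w)$ is zero if $w$ contains a marked letter, and is a positive rational number otherwise. We put
$$h=g\,(1+b+c)(1+c)^{-1}g^{-1}=1+g\,b\,(1+c)^{-1}g^{-1}.$$
If $w$ has no marked letter, then $h(wb_n)=g(w)\neq0$, and $h(w)=0$ unless $w$ is empty. As the unmarked letters span a subalgebra of $L$, every word of $D_T$ contains a marked letter. By Lemma \ref{marker}, it remains to show that the $E_T$ are linearly independent.

Let $R$ be the smallest trunk containing the last vertex of $T$. It is a union of blocks $R_1,\ldots,R_r$, where $R_1$ is the block of roots and $R_{i+1}$ is the rightmost block of children of the last vertex of $R_i$. Only trunks containing $R$ contribute to $E_T$, and those other than $R$ give words with more than $\#R$ letters in $Y$. By (\ref{qext}), $Z_R(v)=v(R_1)\otimes\cdots\otimes v(R_r)$. So, for a labelling $v$ of $R$ whose only marked letter is the last one, the word $m(T,R,v)$ occurs in $E_T$ if and only if each $R_i$ is monochromatic. Let $m_T$ be the unique such word in which consecutive blocks have different colours.

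In a nontrivial linear combination of the $E_T$, pick $T$ with $\#R$ minimal and, among these, with $r$ maximal. Suppose that $m_T$ occurs in the term $E_{T^*}$, and let $R^*$ and $r^*$ be the data of $T^*$. By minimality, $\#R^*=\#R$ and $m_T=m(T^*,R^*,v^*)$, with $v^*$ monochromatic on each block. The subword of $m_T$ formed by its letters in $Y$ has $r$ maximal runs of one colour, so $r^*\geq r$. By maximality $r^*=r$, and the blocks of $R^*$ are these runs. Finally, the $t$-letters that immediately follow a letter of $Y$ list the branches attached to the corresponding vertex. Hence $T^*=T$, and the combination is not zero. \end{proof}

\begin{theo}\label{quasi}
Let $X$ be a graded alphabet. The family $(\pi_n)_{n\geq1}$ freely generates $\QDesc(\K[X]^+)$ as a tridendriform algebra if and only if $\#X_1\geq6$.
\end{theo}

\begin{proof} Consider first the product $A=L'\times L''=\K^6\otimes x\K[x]$ of two copies of $L$, with basis $Y'\sqcup Y''$. The copies $h'$ and $h''$ of the series $h$ of Proposition \ref{qlocal} are characters of $QSh(A)$, being the pullbacks of $h$ along the two projections $A\to L$.

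Lemma \ref{cut} holds for clusters and for these two characters. Indeed, cutting the ordered partitions in (\ref{qext}) gives the same formula for $\Delta(Z_T(u))$, with $*$ in place of $\shuffle$. Moreover $h'(Z_S(v))=0$ unless $v$ takes its values in $Y'$, because $L''$ is an ideal of $A$, and likewise for $h''$. The rest of that proof is unchanged.

Let $\gamma$ be the character of $QSh(A)$ with $\gamma\circ\delta=h''h'\gamma$. As in the proof of Proposition \ref{four}, the morphisms given by $\psi'(t_T)=\gamma[T]$ and $\psi''(t_T)=(h'\gamma)[T]$ satisfy (\ref{cycle}). By Propositions \ref{qlocal} and \ref{double}, $\psi'$ is injective. So the $\gamma[F]=\psi'(t_F)$ are linearly independent, and so are the operators $Z_F$ on $QSh(A)$.

Suppose that $\#X_1\geq6$. Send six letters of $X_1$ to the elements $\varepsilon_ix$, where $(\varepsilon_i)$ is the standard basis of $\K^6$, and all other letters to zero. This defines a surjective morphism of graded algebras $\K[X]^+\to A$. By (\ref{qext}), the induced surjection $QSh(\K[X]^+)\to QSh(A)$ intertwines the $Z_F$. They are therefore linearly independent on $QSh(\K[X]^+)$, and freeness follows from the tied version of Lemma \ref{count}.

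Suppose now that $d=\#X_1\leq5$, and fix $m$ with $\sigma_m>5^m$. The component of weight one of $\K[X]^+$ has dimension $d$. We repeat the proof of Proposition \ref{three} with the $\sigma_m$ tied forests having $m$ vertices, all of weight one. As $*$ is commutative, we obtain $\sigma_m^k$ operators $Z_F$ in a space of dimension at most $d^{mk}(k+1)^{\dim M}$. For large $k$ they are linearly dependent, whereas the $z_F$ are independent by the first part of the proof. \end{proof}

\end{document}
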